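\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\MM{\mathcal M}
\def\WW{\mathcal W}
\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill\rule{4pt}{7pt}\medbreak}

\makeatletter
\renewcommand{\@seccntformat}[1]{{\csname the#1\endcsname}{\normalsize .}\hspace{.5em}}
\makeatother

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf Inversion Tables of Matchings\\[4pt] Avoiding Partial Patterns}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2mm
\begin{center}
ABSTRACT
\end{center}
We give a short proof of the theorem of Chen, Mansour and Yan that
$12312$-avoiding matchings are enumerated by the $3$-Catalan numbers.
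Label each letter of a matching by the number of smaller letters to
its left. The pattern $12312$ is avoided exactly when both labels of
$i$ are less than both labels of $i+1$, for every $i$. After a shift,
the labels are the heights of the steps of a lattice path, and the
theorem follows. The refinement by crossings comes from the same
labels and the cycle lemma. A single argument then extends the count
to the patterns $12132$, $12123$, $12321$, $12231$ and $12213$.
\medskip

\noindent {\sc Key words}: Matching, partial pattern, inversion table,
cycle lemma, generating tree, $3$-Catalan number.

\noindent {\sc AMS Mathematical Subject Classifications}: 05A05, 05A15,
05A19.

\section{\normalsize Introduction}

A {\it matching} on $[2n]=\{1,2,\ldots,2n\}$ divides this set into $n$
pairs, called {\it edges}. Two edges $(i,j)$ and $(i',j')$ with
$i<i'<j<j'$ form a {\it crossing}. Number the edges $1,2,\ldots,n$ in
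the order of their smaller points, and write at each point the number
of its edge. The resulting word is the {\it canonical sequential form}
of the matching, and we identify the two. Thus, if $\WW_n$ is the set
of words containing each of $1,2,\ldots,n$ exactly twice, then a word
in $\WW_n$ is a matching if and only if the first $i$ precedes the
first $i+1$ for all $i<n$. Throughout, $n\geq 1$.

An {\it occurrence} of a pattern $\tau$ in a word is a subsequence
whose letters compare with one another as those of $\tau$ do. For
instance, an occurrence of $12312$ is a subsequence $abcab$ with
$a<b<c$. A word with no occurrence of $\tau$ {\it avoids} $\tau$, and
$\MM_n(\tau)$ denotes the set of matchings on $[2n]$ that avoid $\tau$.

Chen, Mansour and Yan \cite{CMY1,CMY2} proved that
\begin{equation}\label{main}
|\MM_n(12312)|=C_{n,3}=\frac{1}{2n+1}\binom{3n}{n},
\end{equation}
the $3$-Catalan number. They refined this formula by the number of
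crossings, and showed that it also holds for the patterns $12132$,
$12123$, $12321$, $12231$ and $12213$. There are two proofs of
(\ref{main}) in \cite{CMY1}. The first decomposes a matching along the
edges crossing its last edge, obtains a system of two functional
equations, and applies Lagrange inversion. The second passes from
matchings to oscillating tableaux by the RSK algorithm, then to closed
walks in the plane, and then to lattice paths.

Equivalences among partial patterns were studied further by
Jel\'{\i}nek and Mansour \cite{JM}. Yan \cite{Yan} gave a direct
encoding of $12312$-avoiding set partitions by Schr\"oder paths.
Recently, Biswas, Shankar and Sivasubramanian \cite{BSS} met the class
$\MM_n(12312)$ in their classification of triples of patterns of
length three, where its cardinality is quoted from Chen, Mansour and
Yan.

In this paper we prove (\ref{main}), its refinement and its extension
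to the other five patterns, without using any result of
\cite{CMY1,CMY2}. The formulas are theirs, and only the proofs are
offered as new. Our tool is the inversion table, a classical encoding
of permutations \cite[Section 5.1.1]{Kn}, applied here to the canonical
sequential form. In this encoding, avoiding $12312$ becomes one chain
of inequalities (Lemma \ref{key}), so that no decomposition or tableau
is needed. The chain describes two families which are listed in
\cite{CMY1} among those counted by $C_{n,3}$: lattice paths under the
line $y=x/2$ \cite{HP}, and the two-line arrays of Carlitz \cite{Ca}.
The same paths are the target of the second proof in \cite{CMY1}. We do
not claim that our map differs from the composite map there; the gain
is that it is defined and verified in one step.

The crossings are visible in the inversion table, and in Section 3 we
count them by the cycle lemma. In Section 4 we turn to the other
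patterns. The generating tree used there is the one found in
\cite{CMY1}, where three of the six patterns are treated one at a time
and the rest are left to the reader. We handle all six together, using
the fact that they are the words $12\sigma$ with $\sigma$ a permutation
of $123$.

\section{\normalsize Matchings and inversion tables}

In this section we prove (\ref{main}). For $\pi\in\WW_n$, let $u_i$ and
$v_i$ be the numbers of letters smaller than $i$ that lie to the left
of the first and of the second $i$, respectively. We call
$(u_1,v_1),\ldots,(u_n,v_n)$ the {\it inversion table} of $\pi$. The
pair $(u_i,v_i)$ tells where to insert the two copies of $i$ among the
$2i-2$ smaller letters. Hence the inversion table is a bijection from
$\WW_n$ onto the set of integer sequences with
\begin{equation}\label{table}
0\leq u_i\leq v_i\leq 2i-2 \qquad (1\leq i\leq n).
\end{equation}

\begin{lemma}\label{key}
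A word $\pi\in\WW_n$ is a $12312$-avoiding matching if and only if
$$u_1\leq v_1<u_2\leq v_2<\cdots<u_n\leq v_n.$$
\end{lemma}

\pf Consider the subword of $\pi$ formed by the letters $1,\ldots,i$.
Its second $i$ is in position $v_i+2$, and exactly $u_{i+1}$ of its
letters precede the first $i+1$ of $\pi$. So $v_i<u_{i+1}$ says that
the first $i+1$ comes after the letter in position $v_i+1$, that is,
after the first $i$ and after every smaller letter between the two
$i$'s. Therefore the chain holds if and only if $\pi$ is a matching
with no subsequence
\begin{equation}\label{short}
i,\ i+1,\ a,\ i \qquad (a<i).
\end{equation}
In a matching, the first $a$ precedes the first $i$, and it extends
(\ref{short}) to an occurrence of $12312$. Conversely, an occurrence
$abcab$ of $12312$ yields the subsequence $b,\,b+1,\,a,\,b$, because the
first $b+1$ comes after the first $b$ and no later than the first $c$.
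\qed

\begin{theorem}\label{count}
We have $|\MM_n(12312)|=C_{n,3}$.
\end{theorem}

\pf Subtract $i-1$ from $u_i$ and $v_i$. By (\ref{table}) and Lemma
\ref{key}, this is a bijection from $\MM_n(12312)$ onto the set of
integer sequences
$$0\leq u_1'\leq v_1'\leq u_2'\leq v_2'\leq\cdots\leq u_n'\leq v_n',
\qquad v_i'\leq i-1.$$
These are exactly the lists of heights of the $2n$ east steps in the
paths from $(0,0)$ to $(2n,n)$, with steps $E=(1,0)$ and $N=(0,1)$,
that stay weakly below the line $y=x/2$. It is classical that there are
$C_{n,3}$ such paths \cite{HP}. \qed

The path count will also drop out of the proof of Theorem
\ref{cross}, so even this citation can be dispensed with.

\begin{example}
The matching $12321434$ has inversion table $(0,0)$, $(1,1)$, $(2,4)$,
$(5,6)$, so it avoids $12312$. Its heights are $0,0,0,0,0,2,2,3$, and
its path is $EEEEENNEENEN$. The matching $123123$ has inversion table
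$(0,0)$, $(1,2)$, $(2,4)$, and the inequality $v_2<u_3$ fails.
\end{example}

\section{\normalsize Crossings and the cycle lemma}

In this section we refine Theorem \ref{count} by the number of
crossings. We use the cycle lemma of Dvoretzky and Motzkin \cite{DM} in
the following form (see also Tak\'acs \cite{Ta}), and include its
standard proof.

\begin{lemma}\label{cycle}
Let $c_1,\ldots,c_n$ be nonnegative integers with sum $k<n$. Among the
$n$ cyclic shifts of this sequence, exactly $n-k$ have the property
that, for each $1\leq i\leq n$, the first $i$ terms sum to less than $i$.
\end{lemma}

\pf Extend $(c_i)$ periodically to all integers $i$, and define $S_i$
by $S_0=0$ and $S_i-S_{i-1}=1-c_i$. Then $S_{i+n}=S_i+(n-k)$, so the
shift starting at $c_{j+1}$ has the property if and only if $S_i>S_j$
for all $i>j$. Since $S$ goes from $-\infty$ to $+\infty$ and rises by
at most one at a time, for each integer $r$ there is exactly one such
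$j$ with $S_j=r$, namely the last $j$ with $S_j\leq r$. Adding $n$ to
$j$ adds $n-k$ to $r$. So these $j$ form $n-k$ classes modulo $n$. \qed

Let $T(n,m)$ be the number of matchings in $\MM_n(12312)$ with $m$
crossings. The next formula is \cite[Theorem 2.2]{CMY2}; see also
\cite[Sequence A108410]{Seq}.

\begin{theorem}\label{cross}
We have $T(n,m)=0$ for $m\geq n$, and
$$T(n,m)=\frac1n\binom{n-1+m}{m}\binom{2n-m}{n+1}
\qquad (0\leq m\leq n-1).$$
\end{theorem}

\pf Put $p_i=v_i-u_i$ and $q_i=u_i-v_{i-1}-1$, where $v_0=-1$. In a
matching, $p_i$ counts the smaller letters between the two $i$'s, that
is, the earlier edges that cross edge $i$. So there are
$p_1+\cdots+p_n$ crossings. Since $v_i=i-1+\sum_{j\leq i}(p_j+q_j)$,
Lemma \ref{key} and (\ref{table}) identify $\MM_n(12312)$ with the set
of sequences of $n$ pairs $(p_i,q_i)$ of nonnegative integers such that
\begin{equation}\label{ballot}
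(p_1+q_1)+\cdots+(p_i+q_i)<i \qquad (1\leq i\leq n).
\end{equation}

Shifting the pairs cyclically changes neither $m=\sum p_i$ nor
$k=\sum(p_i+q_i)$. By Lemma \ref{cycle}, among all sequences of pairs
with given $m$ and $k<n$, the proportion satisfying (\ref{ballot}) is
$(n-k)/n$. Now $n-k$ is the number of ways to write
$n-1-k=q_{n+1}+q_{n+2}$ with nonnegative integers. Summing over $k$, we
find that $nT(n,m)$ is the number of nonnegative integer solutions of
\begin{equation}\label{comp}
p_1+\cdots+p_n=m,\qquad q_1+\cdots+q_{n+2}=n-1-m.
\end{equation}
Counting the solutions of each equation gives the formula. \qed

When $m$ is left free, (\ref{comp}) asks for $2n+2$ nonnegative
integers with sum $n-1$. This gives
$|\MM_n(12312)|=\frac1n\binom{3n}{n-1}=C_{n,3}$ again. We also recover
the form in which the refinement is stated in \cite{CMY1}.

\begin{corollary}
For all $m\geq 0$,
$$T(n,m)=\sum_{i=n}^{2n-1}\frac{(-1)^{n+m+i}}{i}
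\binom{i}{n}\binom{3n}{i+1+n}\binom{i-n}{m}.$$
\end{corollary}

\pf Use (\ref{comp}), write $1-yz=(1-z)-(y-1)z$, and expand in powers
of $y-1$:
\begin{align*}
\sum_{m}T(n,m)y^m&=\frac1n\,[z^{n-1}]\,(1-yz)^{-n}(1-z)^{-n-2}\\
&=\frac1n\sum_{j=0}^{n-1}\binom{n-1+j}{n-1}\binom{3n}{2n+1+j}(y-1)^j.
\end{align*}
Set $i=n+j$, note that $\frac1n\binom{i-1}{n-1}=\frac1i\binom in$, and
take the coefficient of $y^m$. \qed

\section{\normalsize Matchings and generating trees}

In this section $\sigma$ is any permutation of $123$, and
$\tau=12\sigma$. We reduce the growth of $\tau$-avoiding matchings to a
question about the word $1^q\,2\,1^r$, where exponents denote
repetition. This word has $q+r+2$ gaps, including its two ends. Let
$g_\sigma(q,r)$ be the number of gaps in which a $3$ can be inserted
without creating the subsequence $\sigma$.

\begin{lemma}\label{gaps}
As $(q,r)$ runs over the pairs of nonnegative integers with sum $\ell$,
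the number $g_\sigma(q,r)$ takes each of the values $2,3,\ldots,\ell+2$
once.
\end{lemma}

\pf Reversing $\sigma$ exchanges $q$ and $r$, so we may assume that $1$
precedes $2$ in $\sigma$. For $\sigma=312$ (resp.\ $132$), the forbidden
gaps are those immediately before (resp.\ after) one of the first $q$
letters, and so $g_\sigma(q,r)=r+2$. For $\sigma=123$, nothing is
forbidden if $q=0$, which gives $\ell+2$. If $q>0$, the $r+1$ gaps to
the right of the $2$ are forbidden, which gives $q+1$. \qed

\begin{definition}
A site of $\pi\in\MM_n(\tau)$ is a gap to the right of the first $n$,
the right end included. It is active if inserting a single letter $n+1$
there creates no occurrence of $\tau$. The children of $\pi$ are the
matchings in $\MM_{n+1}(\tau)$ that become $\pi$ when both letters
$n+1$ are deleted.
\end{definition}

Every matching in $\MM_{n+1}(\tau)$ is a child of exactly one matching
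in $\MM_n(\tau)$. Since $3$ appears only once in $\tau$, no occurrence
of $\tau$ can use both copies of $n+1$. So if the active sites of $\pi$
are numbered $1,\ldots,h$ from left to right, then its children are
obtained by inserting $n+1$ at the active sites $s$ and $t$, for
arbitrary $1\leq s\leq t\leq h$.

\begin{lemma}\label{child}
The child $\pi'$ given by $(s,t)$ has $g_\sigma(t-s,\,h-t)$ active
sites.
\end{lemma}

\pf Write $q=t-s$, $r=h-t$, $x=n+1$ and $y=n+2$. Insert $y$ at a site of
$\pi'$. Any resulting occurrence of $\tau$ has $y$ as its $3$.

There is no occurrence using only $y$ and letters of $\pi$ if and only
if $y$ lies within an active site of $\pi$. Mark the sites of $\pi'$
with this property by bars. The part of $\pi'$ after the first $x$ then
reads
$$|\,B_1\,|\cdots|\,B_q\,|\;x\;|\,B_{q+1}\,|\cdots|\,B_{q+r}\,|\;C,$$
with $q+1$ bars before $x$ and $r+1$ bars after it. Here the $B_j$ are
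nonempty blocks of letters of $\pi$, and $C$ is a possibly empty one.

An occurrence using $x$ has $x$ as its $2$. Every letter of $\pi$ has
its first copy before the first $x$. Hence, with $y$ placed at a bar,
such an occurrence exists if and only if some letter of a block, the
displayed $x$, and $y$ form the pattern $\sigma$. The block $C$ plays no
part in this. Indeed, if $\sigma$ ends in $3$, then letters to the right
of $y$ cannot be used; otherwise the right end of $\pi$ is active and
$C$ is empty. Replacing each $B_j$ by $1$, $x$ by $2$ and $y$ by $3$, we
obtain the definition of $g_\sigma(q,r)$. \qed

\begin{theorem}
We have $|\MM_n(\tau)|=C_{n,3}$ for each of the patterns
$\tau=12312$, $12132$, $12123$, $12321$, $12231$, $12213$.
\end{theorem}

\pf By Lemmas \ref{gaps} and \ref{child}, for fixed $s$ the children
$(s,t)$ have $2,3,\ldots,h-s+2$ active sites, in some order. This does
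not depend on $\sigma$, and the matching $11$ has two active sites for
every $\sigma$. By induction on $n$, the number of matchings in
$\MM_n(12\sigma)$ with a given number of active sites is the same for
all six permutations $\sigma$. Theorem \ref{count} gives the total for
$\sigma=312$. \qed

\end{document}
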